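# On cores of stable-like Feller generators: a sharp continuity threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Feller generators whose symbol $q(x,\cdot)$ is, at each point, the exponent of a non-degenerate strictly $\alpha$-stable process, $0<\alpha\le 2$, with arbitrary spectral measure. Let $\Pi_x$ be the law of the direction of this process. We prove that the test functions form a core if
$$\alpha\, d_{\rm TV}(\Pi_x,\Pi_y)\le \frac{1}{\log(1/|x-y|)}$$
for small $|x-y|$, and that the constant $1$ is optimal for every $(d,\alpha)\ne(1,2)$. Below the critical constant we identify the whole domain. Above it, the closure of the test functions can have infinite codimension in the domain, although the martingale problem is well posed. This happens even for uniformly elliptic diffusions with continuous coefficients.

## 1. Introduction

A function $u\in C_0(\mathbb R^d)$ belongs to the domain of the fractional Laplacian exactly if the fractional Laplacians of its mollifications converge uniformly. The same is true for the generator of any Lévy process, and so $C_c^\infty(\mathbb R^d)$ is always a core. For Feller generators with variable coefficients this argument breaks down, since the operator no longer commutes with convolutions.

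Kühn and Schilling [16] showed that the domain of such a generator contains Hölder spaces whose order exceeds the local order of the symbol. This leaves the question whether smooth functions account for the whole domain, i.e. whether they form a core. Equivalently, one asks when the closure of $(-q(x,D),C_c^\infty)$ generates a Feller semigroup. This is the basic problem of the Hille–Yosida approach to Lévy-type processes, cf. [4, Chapter 3].

Positive answers are usually derived from Schauder estimates or a parametrix, see e.g. [8, Section 8.1] for diffusions and [15] for jump processes, both with Hölder continuous coefficients. More is known about the weaker property of well-posedness of the martingale problem. For elliptic diffusions continuity suffices, by the theorem of Stroock and Varadhan [19]. For stable-like operators we refer to Komatsu [14], Bass and Chen [2], Chen and Zhang [5], Jin [10] and Knopova, Kulik and Schilling [12]; the last paper admits arbitrary spectral measures under a Hölder condition. Dong, Jung and Kim [7] recently showed that a square-Dini condition is sharp for the $L^p$-theory of non-homogeneous kernels. Well-posedness concerns positive solutions of the forward equation, whereas the core property concerns signed ones. For first-order operators this difference is studied in [1, 3].

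In this paper we find the critical modulus of continuity for the core property, together with its exact constant, for strictly stable symbols. Continuity has to be measured by the total variation distance between the laws $\Pi_x$ of the *directions* of the frozen stable processes. In this metric the threshold is the same for all dimensions and spectral measures, see Theorems 3.2 and 3.3. The critical modulus is not Dini. We know of no earlier example of a uniformly elliptic diffusion with bounded, uniformly continuous coefficients for which $C_c^\infty$ is not a core.

Here is the mechanism. Let $F=q(x,D)u$, $g=q(0,D)u$ and $G_t(\theta)=\int_0^t g(e^{-s}\theta)\,ds$ for $|\theta|=1$. The multiplier $\log q(x,\xi)-\log q(0,\xi)$ is a singular integral with angular part $-\alpha(\Pi_x-\Pi_0)$. Up to errors which we estimate in Proposition 5.1, this gives
$$\partial_tG_t(\theta)=F(e^{-t}\theta)+\alpha\int G_t\,d(\Pi_{e^{-t}\theta}-\Pi_0).$$
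For the modulus $\kappa/\log(1/r)$ the homogeneous equation allows $G_t$ to grow like $t^\kappa$, and no faster. Smoothing $u$ at scale $e^{-t}$ then costs $t^{\kappa-1}$ in the graph norm.

Reductions of second-order equations to a dynamical system in $\log(1/r)$ are due to Kozlov and Maz'ya [13] and Maz'ya and McOwen [17]. The closest relatives of our counterexamples are the pathological solutions of divergence form equations of Jin, Maz'ya and Van Schaftingen [11], which also use the modulus $C/\log(1/r)$. At the critical constant we adapt a weak-type argument of De Philippis and Rindler [6].

The results are stated in Section 3. Section 4 constructs the generator. Section 5 analyses its domain at a single point and proves sharpness, and Section 6 proves the positive results.

## 2. Basic definitions and notation

We write $B(x,r)$ for open balls and $\mathbb S$ for the unit sphere with surface measure $d\theta$ (counting measure if $d=1$). Put $\langle f,g\rangle=\int_{\mathbb S}fg\,d\theta$ and $\langle z\rangle=1+|z|$. The Fourier multiplier $m(D)$ acts by $m(D)e^{ix\cdot\xi}=m(\xi)e^{ix\cdot\xi}$. Constants $c,C>0$ may change from line to line.

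**Function spaces.** $C_0$ denotes the real continuous functions vanishing at infinity, and $C_0^2$ those whose derivatives up to order two lie in $C_0$. The Hölder–Zygmund space is $\mathfrak C^\alpha=B^\alpha_{\infty,\infty}$. We fix an even probability density $\phi\in C_c^\infty(B(0,1))$ and set $\phi_r=r^{-d}\phi(\cdot/r)$ and $u_r=u*\phi_r$.

**Stable exponents.** Fix $\alpha\in(0,2]$ and $\Lambda\geq1$. Let $\mathcal E$ be the set of characteristic exponents $\psi$ of Lévy processes $L$, $\mathbb Ee^{i\xi\cdot L_t}=e^{-t\psi(\xi)}$, such that
$$\psi(r\xi)=r^\alpha\psi(\xi)\quad(r>0),\qquad \Lambda^{-1}|\xi|^\alpha\le\operatorname{Re}\psi(\xi)\le|\psi(\xi)|\le\Lambda|\xi|^\alpha .$$
Uniformly in $\mathcal E$, the variable $L_1$ has a bounded density and bounded moments of each positive order less than $\alpha$. The set $\mathcal E$ is convex, and by tightness it is compact for uniform convergence on $\mathbb S$.

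Let $\Pi_\psi$ be the law of $L_1/|L_1|$, which we identify with its density on $\mathbb S$, and set
$$\delta(\psi,\psi'):=\alpha\, d_{\rm TV}(\Pi_\psi,\Pi_{\psi'})=\alpha\sup_{B\subseteq\mathbb S}|\Pi_\psi(B)-\Pi_{\psi'}(B)| .$$
For bounded measurable $U$ on $\mathbb S$, with $\operatorname{osc}U=\sup U-\inf U$, we have
$$\alpha\,|\langle\Pi_\psi-\Pi_{\psi'},U\rangle|\le\delta(\psi,\psi')\operatorname{osc}U. \tag{1}$$

We call $\psi$ *normalized* if $\mathbb E\log|L_1|=0$. Multiplication by $c(\psi)=\exp(-\alpha\mathbb E\log|L_1|)$ normalizes $\psi$ and does not change $\Pi_\psi$. By uniform integrability, $c(\cdot)$ is continuous on $\mathcal E$.

**Stable-like symbols.** In this paper a symbol $q(x,\xi)$ is called *stable-like* if $x\mapsto q_x:=q(x,\cdot)$ is a uniformly continuous map from $\mathbb R^d$ to $\mathcal E$, for some $\Lambda$. We write
$$Qu(x)=q(x,D)u(x)=\big(q_x(D)u\big)(x),\qquad \Pi_x=\Pi_{q_x}.$$
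The operator $Q$ is bounded from $C_0^2$ to $C_0$. Since $q$ is continuous, has bounded coefficients and satisfies $q(x,0)=0$, the martingale problem for $(-Q,C_c^\infty)$ has a càdlàg solution for every initial law, see [9] and [4, Chapter 3].

A *core* of a generator $(A,\mathcal D(A))$ is a subspace which is dense in $\mathcal D(A)$ for the graph norm $\|u\|_\infty+\|Au\|_\infty$.

## 3. Main results

We start with a statement of Stroock–Varadhan type, in the spirit of [2, 5, 14, 19]. It provides the generator whose domain we study.

**Proposition 3.1.** *For every stable-like symbol the martingale problem for $(-Q,C_c^\infty)$ is well posed. Its solution is a Feller process whose generator $(A,\mathcal D(A))$ extends $(-Q,C_0^2)$.*

For $\kappa>0$ consider the condition
$$\delta(q_x,q_y)\le\frac{\kappa}{\log(1/|x-y|)}\qquad\text{for }0<|x-y|\le r_0, \tag{H$_\kappa$}$$
where $r_0\in(0,1)$ may be arbitrarily small.

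**Theorem 3.2.** *Let $q$ be a stable-like symbol.*

1. *If $(\mathrm H_1)$ holds, then $C_c^\infty$ is a core for $A$. Thus the closure of $(-Q,C_c^\infty)$ generates a Feller semigroup.*
2. *If $(\mathrm H_\kappa)$ holds for some $\kappa<1$, then*
$$\mathcal D(A)=\{u\in C_0;\ Q(u*\phi_r)\text{ converges uniformly as }r\to0\},\qquad Au=-\lim_{r\to0}Q(u*\phi_r).$$

The constant $1$ cannot be increased, even for small perturbations of a given stable process.

**Theorem 3.3.** *Let $\kappa>1$, and let $(\psi_\tau)_{0\le\tau\le1}$ be one of the following families:*

- *(a) $\psi_\tau=(1-\tau)\psi_0+\tau\psi_1$, where $\psi_0,\psi_1\in\mathcal E$ are not proportional;*
- *(b) $\psi_\tau(\xi)=(|\xi|^2+\tau|J\xi|^2)^{\alpha/2}$, where $J\ne0,I$ is an orthogonal projection.*

*There is a continuous $\mathbb Z^d$-periodic function $\tau:\mathbb R^d\to[0,1]$, smooth off $\mathbb Z^d$ and with arbitrarily small supremum, such that $q(x,\xi)=\psi_{\tau(x)}(\xi)$ satisfies $(\mathrm H_\kappa)$ and the graph closure of $\mathcal D(A)\cap\mathfrak C^\alpha$ has infinite codimension in $\mathcal D(A)$. In particular, $C_c^\infty$ is not a core.*

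Pairs as in (a) exist unless $(d,\alpha)=(1,2)$, in which case $\delta\equiv0$. Theorem 3.3 is proved in Section 5 and Theorem 3.2 in Section 6. In the next two examples the threshold can be read off from the coefficients.

**Example 3.4** (Diffusions and SDEs with isotropic stable noise). Let $d\ge2$, and let $a(x)$ be symmetric, bounded, uniformly continuous and uniformly positive definite. The symbol $q(x,\xi)=(\xi\cdot a(x)\xi)^{\alpha/2}$ belongs to the equation $dX_t=a(X_{t-})^{1/2}\,dL_t$. For $\alpha=2$ we have $-Q=\sum a_{ij}\partial_i\partial_j$. Set
$$h(a,a')=\log\frac{\lambda_{\max}(a^{-1}a')}{\lambda_{\min}(a^{-1}a')},\qquad c_d=\min_{0<k<d}\mathrm B\Big(\frac k2,\frac{d-k}2\Big)\Big(\frac dk\Big)^{k/2}\Big(\frac d{d-k}\Big)^{(d-k)/2},$$
where $\mathrm B$ is the beta function and $k$ is an integer. Then $C_c^\infty$ is a core if
$$h(a(x),a(y))\le\frac{c_d/\alpha}{\log(1/|x-y|)}\qquad\text{for small }|x-y|,$$
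and $c_d/\alpha$ cannot be replaced by a larger number; see Section 6. We have $c_2=2\pi$ and $c_3=3\sqrt3$. For planar diffusions the critical constant is therefore $\pi$.

**Example 3.5** (Dimension one). If $d=1$, then $\Pi_x(\{1\})$ is the positivity parameter of $q_x$. For the Cauchy process with a bounded, uniformly continuous drift, $q(x,\xi)=|\xi|-ib(x)\xi$, it equals $\frac12+\frac1\pi\arctan b(x)$. Hence $C_c^\infty$ is a core if
$$|\arctan b(x)-\arctan b(y)|\le\frac{\pi}{\log(1/|x-y|)}\qquad\text{for small }|x-y|.$$
By Theorem 3.3(a), the constant $\pi$ is optimal.

The same threshold governs the forward equation with zero initial datum,
$$\int u\,d\mu_t=-\int_0^t\!\!\int Qu\,d\mu_s\,ds,\qquad u\in C_c^\infty,\ t\ge0. \tag{2}$$
We consider measurable families of finite signed measures with $\|\mu_t\|\le Ce^{Ct}$.

**Corollary 3.6.** *Under $(\mathrm H_1)$ the only solution of (2) is zero. For the symbols of Theorem 3.3 there is a non-zero solution with $\mu_t\in L^1(\mathbb R^d)$ for all $t$.*

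**Remark 3.7.** (i) Hölder continuous stable-like symbols satisfy $(\mathrm H_\kappa)$ for every $\kappa>0$, by Lemma 4.2(i),(ii). So do symbols for which $\delta(q_x,q_y)$ has a Dini modulus.

(ii) For the fractional Laplacian one has $\mathcal D(A)\subseteq\mathfrak C^\alpha$, see [16, Example 3.3]. In Theorem 3.3 the functions of this regularity are not even dense in $\mathcal D(A)$. In particular, no Hölder space of order greater than $\alpha$ is a core.

(iii) The index $\alpha$ is constant throughout; we make no claim about symbols of variable order.

## 4. Singular integrals and the generator

From now on $\varepsilon=\alpha/160$, $p=d/\varepsilon$ and $1/p+1/p'=1$. Let $H$ be the Bessel potential space with norm $\|u\|_p+\||D|^\alpha u\|_p$. Since $\alpha>d/p$, it embeds in $C_0$ and its elements are Hölder continuous. We use the local averages
$$[g]_{x,r}=\Big(\frac1{|B(x,r)|}\int_{B(x,r)}|g|^p\Big)^{1/p},\qquad [g]^*_{x,r}=\sum_{j\ge0}e^{-\varepsilon j}[g]_{x,e^jr}.$$
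The $L^p$-norm of $x\mapsto[g]_{x,r}$ equals $\|g\|_p$.

The exponents in $\mathcal E$ need not be smooth, so we work with a class of rough multipliers. For $a(\xi)=\int e^{iz\cdot\xi}k(z)\,dz$ and $s\geq0$ put $|a|_s=\int|k(z)|\langle z\rangle^s\,dz$. Then $|aa'|_s\le|a|_s|a'|_s$. Fix a real radial $\chi\in C_c^\infty(\mathbb R^d\setminus\{0\})$ with $\int_0^\infty\chi(r\xi)^2\,\frac{dr}r=1$, and write $\chi(\xi)=\int e^{iz\cdot\xi}\check\chi(z)\,dz$.

Let $\mathcal M$ be the space of continuous functions $m$ on $\mathbb R^d\setminus\{0\}$ which are homogeneous of degree zero, satisfy $m(-\xi)=\overline{m(\xi)}$, and have finite norm
$$\|m\|:=|m\chi|_{4\varepsilon}.$$
We write $m\chi=\int e^{iz\cdot\xi}k_m(z)\,dz$. This is a separable real Banach space containing $1$, and $\|m\|_\infty\le C\|m\|$. The following lemma uses the classical device, due to Calderón and Zygmund, of expanding variable kernels in a fixed family.

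**Lemma 4.1.** *Let $m,m'\in\mathcal M$ and $g\in L^p$.*

*(i) $\|mm'\|\le C\|m\|\|m'\|$.*

*(ii) The functions $m(D)g$, $m\in\mathcal M$, can be defined off a common null set so that $Mg:=\sup_{\|m\|\le1}|m(D)g|$ satisfies $\|Mg\|_p\le C\|g\|_p$.*

*(iii) Off the support of $g$ we have $m(D)g(x)=\int K_m(y)g(x+y)\,dy$. The kernel $K_m$ is linear in $m$, homogeneous of degree $-d$, and*
$$\|K_m\|_{L^{p'}(\mathbb S)}+\sup_{h\neq0}\int_{|y|>2|h|}|K_m(y-h)-K_m(y)|\,dy\le C\|m\|.$$

*(iv) For each ball $B(x_0,r)$ there is a function $E\geq 0$ with $[E]_{x_0,r}\le C[g]^*_{x_0,r}$ such that, for almost all $x\in B(x_0,r)$ and all $m$,*
$$\Big|m(D)g(x)-\int_{|y|>r}K_m(y)g(x_0+y)\,dy\Big|\le\|m\|E(x).$$

*(v) $\|m(D)|D|^\alpha u_r\|_s\le C\|m\|r^{-\alpha}\|u\|_s$ for $s\in\{p,\infty\}$. For $r\le\frac12$ we also have $\|m(D)|D|^\alpha u_r\|_\infty\le C\|m\|\log(1/r)\|u\|_{\mathfrak C^\alpha}$.*

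*Proof.* For (i), write
$$(mm'\chi)(\xi)=\int\chi(\xi)\,(m\chi)(r\xi)\,(m'\chi)(r\xi)\,\frac{dr}r$$
and note that only $r$ in a compact subset of $(0,\infty)$ contributes.

Let $T_z$ be the operator with the uniformly bounded multiplier $\int_0^\infty e^{irz\cdot\xi}\chi(r\xi)\frac{dr}r$. By homogeneity,
$$m(D)=\int k_m(z)\,T_z\,dz. \tag{3}$$
The kernel $K^z$ of $T_z$ is homogeneous of degree $-d$, and for $\theta\in\mathbb S$
$$K^z(\theta)=\int_0^\infty\check\chi(\rho\theta-z)\rho^{d-1}d\rho,\qquad\nabla K^z(\theta)=\int_0^\infty\nabla\check\chi(\rho\theta-z)\rho^{d}\,d\rho .$$
Their $L^1(\mathbb S)$-norms are at most $C$ and $C\langle z\rangle$, and their suprema on $\mathbb S$ at most $C\langle z\rangle^{d-1}$ and $C\langle z\rangle^d$. Hence their $L^{p'}(\mathbb S)$-norms are at most $C\langle z\rangle^{\varepsilon}$ and $C\langle z\rangle^{1+\varepsilon}$. Using $\min(1,t)\le t^\varepsilon$, we obtain for $|h|\le R/2$
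$$\|K^z(\cdot-h)-K^z\|_{L^{p'}(R\le|y|<eR)}\le CR^{-d/p}\langle z\rangle^{2\varepsilon}(|h|/R)^\varepsilon. \tag{4}$$
By Hölder's inequality, $K^z$ satisfies Hörmander's condition with constant $C\langle z\rangle^{2\varepsilon}$. This gives (iii) with $K_m=\int k_m(z)K^z\,dz$. The Calderón–Zygmund theorem [18, Chapter I] also gives $\|T_z\|_{L^p\to L^p}\le C\langle z\rangle^{2\varepsilon}$.

Let $Y=L^p(\langle z\rangle^{-4\varepsilon p}dz)$. Since $\varepsilon p=d$, the function $\langle z\rangle^{2\varepsilon}$ lies in $Y$. Moreover, $k_m$ is reproduced by convolution with a fixed Schwartz function, so $\|k_m\langle\cdot\rangle^{4\varepsilon}\|_{p'}\le C\|m\|$. Thus
$$\Big|\int k_m(z)b(z)\,dz\Big|\le C\|m\|\,\|b\|_Y. \tag{5}$$
Choose a jointly measurable version of $T_zg(x)$ and define $m(D)g(x)$ by (3). Then (ii) follows from (5) and Fubini's theorem.

For (iv) let $x_0=0$. The difference $T_zg(x)-\int_{|y|>r}K^zg$ equals
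$$T_z(g1_{B(0,er)})(x)-\int_{r<|y|<er}K^zg+\int_{|y|\ge er}\big(K^z(y-x)-K^z(y)\big)g(y)\,dy .$$
By the bounds above and (4), each term has $[\,\cdot\,]_{0,r}\le C\langle z\rangle^{2\varepsilon}[g]^*_{0,r}$. In view of (5), we may take for $E(x)$ a constant multiple of the $Y$-norm of this difference.

For (v) put $\hat\phi(\xi)=\int e^{iy\cdot\xi}\phi(y)\,dy$ and write
$$m(\xi)|\xi|^\alpha\hat\phi(r\xi)=\int_0^\infty\big[(m\chi)(\rho\xi)\hat\phi(r\xi)\big]\big[\chi(\rho\xi)|\xi|^\alpha\big]\frac{d\rho}\rho .$$
The $|\cdot|_0$-norms of the two brackets are at most $C\|m\|\min\{1,(\rho/r)^3\}$ and $C\rho^{-\alpha}$. This proves the first estimate. For the second, use $\|\chi(\rho D)|D|^\alpha u\|_\infty\le C\min\{1,\rho^{-\alpha}\}\|u\|_{\mathfrak C^\alpha}$. ∎

The next lemma explains why the law of the direction appears.

**Lemma 4.2.** *Let $\psi,\psi'\in\mathcal E$ and $\ell=\log\psi-\log\psi'$.*

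*(i) $\ell\in\mathcal M$ and $\|\ell\|\le C\sup_{\mathbb S}|\psi-\psi'|^c$. In particular, $\|\psi/\psi'\|=\|e^\ell\|\le C$.*

*(ii) $K_\ell=-\alpha(\Pi_\psi-\Pi_{\psi'})$ on $\mathbb S$.*

*(iii) If $\psi$ and $\psi'$ are normalized, then $\|\ell\|\le C\delta(\psi,\psi')^{0.9}$.*

*Proof.* We use Frullani's formula $\log\psi=\int_0^\infty(e^{-t}-e^{-t\psi})\frac{dt}t$.

(i) The function $\chi e^{-t\psi}$ has kernel $\mathbb E\check\chi(z-L_t)$. Since $\int|\check\chi(z-y)-\check\chi(z)|\langle z\rangle^{\alpha/2}dz\le C|y|^{\alpha/2}$, we get
$$|\chi(e^{-t\psi}-1)|_{\alpha/2}\le Ct^{1/2}.$$
For $t\ge1$ the kernel is bounded by $Ce^{-ct}$, and $|\chi e^{-t\psi}|_{3\alpha/4}\le Ct$. Splitting at $|z|=R\geq 1$ gives
$$|\chi e^{-t\psi}|_{\alpha/2}\le C\big(R^{d+1}e^{-ct}+tR^{-\alpha/4}\big),$$
which is exponentially small for a suitable $R=R(t)$. Hence $|\chi\log\psi|_{\alpha/2}\le C$. As $\alpha/2=80\varepsilon$, it follows that
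$$\|\ell\|\le CR^{4\varepsilon}\int_{|z|\le R}|k_\ell|\,dz+CR^{-76\varepsilon},\qquad R\ge2. \tag{6}$$
Now use $|k_\ell|\le C\sup_{\mathbb S}|\psi-\psi'|$ and optimize in $R$.

(ii) By scaling,
$$\int_0^\infty\mathbb Eg(L_t)\frac{dt}t=\alpha\int_{\mathbb S}\int_0^\infty g(r\theta)\frac{dr}r\,\Pi_\psi(d\theta) \tag{7}$$
whenever the integrals converge absolutely. For $g\in C_c^\infty(\mathbb R^d\setminus\{0\})$, Frullani's formula gives
$$\ell(D)g(0)=-\int_0^\infty\big(\mathbb Eg(L_t)-\mathbb Eg(L'_t)\big)\frac{dt}t .$$
Comparing with Lemma 4.1(iii) proves (ii).

(iii) The normalization gives
$$\int_0^\infty\big(\mathbb P(|L_t|\le1)-\mathbb P(|L'_t|\le1)\big)\frac{dt}t=\alpha\,\mathbb E\log|L'_1|-\alpha\,\mathbb E\log|L_1|=0 .$$
Applying (7) to $g(y)=\check\chi(z-y)-\check\chi(z)1_{\{|y|\le1\}}$, we therefore find
$$k_\ell(z)=-\alpha\int_{\mathbb S}\int_0^\infty\big(\check\chi(z-r\theta)-\check\chi(z)1_{\{r\le1\}}\big)\frac{dr}r\,(\Pi_\psi-\Pi_{\psi'})(d\theta).$$
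Write $\delta=\delta(\psi,\psi')$. Treating $r\le1$, $1<r\le2R$ and $r>2R$ separately shows $\int_{|z|\le R}|k_\ell|\le C\delta\log R$. If $\delta=0$ we are done. Otherwise (6) with $R^{80\varepsilon}=4/\delta$ yields $\|\ell\|\le C\delta^{0.95}\log(4/\delta)$. ∎

Let $q$ be stable-like. By Lemma 4.2(i),
$$\omega(r):=\sup_{|x-y|\le r}\big\|(q_x-q_y)/|\xi|^\alpha\big\|$$
is bounded and tends to zero as $r\to0$. For $u\in H$ put $v=|D|^\alpha u$ and $V=Mv$. By Lemma 4.1(ii), the formula $Qu(x)=(q_x/|\xi|^\alpha)(D)v(x)$ extends $Q$ to a bounded operator $H\to L^p$. For every $x_0$ and almost every $x$,
$$|q_{x_0}(D)u(x)-Qu(x)|\le\omega(|x-x_0|)V(x). \tag{8}$$

**Lemma 4.3.** *For all sufficiently large $\lambda$ the operator $\lambda+Q:H\to L^p$ has a bounded inverse $R_\lambda$. Moreover,*
$$\sup_{x\in\mathbb R^d}\sup_{R\ge1}\,[V]_{x,R}\le C\big(\|u\|_\infty+\|Qu\|_\infty\big),\qquad u\in H. \tag{9}$$

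*Proof.* Let $F=Qu$, fix $x_0$, and put $g=q_{x_0}(D)u$. By (8),
$$[g-F]^*_{x_0,r}\le\Sigma(x_0):=\sum_{j\ge0}e^{-\varepsilon j}\omega(e^jr)[V]_{x_0,e^jr}.$$
We have $\|\Sigma\|_p\le\eta(r)\|V\|_p$, where $\eta(r)=\sum_je^{-\varepsilon j}\omega(e^jr)\to0$ as $r\to0$.

Apply Lemma 4.1(iv) to $m(D)v=(m|\xi|^\alpha/q_{x_0})(D)g$ and subtract the average against $\phi_r(\cdot-x_0)$. This gives
$$[V]_{x_0,r}\le Mv_r(x_0)+C[F]^*_{x_0,r}+C\Sigma(x_0). \tag{10}$$
The number $X=\sup_x[V]_{x,r}$ is finite, and $[V]_{x,R}\le CX$ for $R\ge r$ by a covering argument. From (10) and Lemma 4.1(v) we get
$$X\le Cr^{-\alpha}\|u\|_\infty+C\|F\|_\infty+C\eta(r)X.$$
A fixed small $r$ proves (9).

Next let $f=\lambda u+F$ and $r=\lambda^{-1/\alpha}$. Let $Z$ be the Lévy process with exponent $q_{x_0}$ at an independent exponential time of mean one. Then
$$\lambda u=\mathbb E\,(f+g-F)(\cdot+rZ).$$
The event $e^{j-1}<1+|Z|\le e^j$ has probability at most $Ce^{-\alpha j/2}$, and on it $[\,\cdot\,]_{x_0+rZ,r}\le e^{\varepsilon j}[\,\cdot\,]_{x_0,e^jr}$. Hence $\lambda[u]_{x_0,r}\le C[f]^*_{x_0,r}+C\Sigma(x_0)$. Taking $L^p$-norms in $x_0$, here and in (10), we obtain
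$$\lambda\|u\|_p\le C\|f\|_p+C\eta(r)\|V\|_p,\qquad\|V\|_p\le C\lambda\|u\|_p+C\|f\|_p+C\eta(r)\|V\|_p .$$
Thus $\|u\|_H\le C\|f\|_p$ for large $\lambda$. This estimate holds uniformly for the symbols $(1-s)|\xi|^\alpha+sq$, $0\le s\le1$. The method of continuity finishes the proof. ∎

*Proof of Proposition 3.1.* We follow the scheme of Stroock and Varadhan. Let $X$ solve the martingale problem with initial law $\nu$, and let $\mu=\int_0^\infty e^{-\lambda t}\,\mathbb P(X_t\in\cdot)\,dt$ with $\lambda$ large. For $u\in C_c^\infty$ we have $\int(\lambda+Q)u_r\,d\mu=\int u_r\,d\nu$. Put $f=(\lambda+Q)u$. Since $\mu\ge0$, (8) implies
$$\Big|\int f\mu_r\,dx-\int u_r\,d\nu\Big|\le\omega(r)\int V\mu_r\,dx\le C\omega(r)\|f\|_p\|\mu_r\|_{p'} .$$
By density this holds for all $f\in L^p$ with $u=R_\lambda f$. Since $\|u_r\|_\infty\le C\|f\|_p$ and $\|\mu_r\|_{p'}<\infty$, we conclude that $\|\mu_r\|_{p'}\le C$ for small $r$. Letting $r\to0$ shows that $\mu$ has a density and that
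$$\mathbb E\int_0^\infty e^{-\lambda t}f(X_t)\,dt=\int R_\lambda f\,d\nu,\qquad f\in C_0\cap L^p. \tag{11}$$
Thus $\nu$ determines the one-dimensional distributions, and this implies well-posedness [8, Theorem 4.4.2].

The space
$$\mathcal D:=\{u\in H;\ Qu\in C_0\}=R_\lambda(C_0\cap L^p)$$
contains $C_c^\infty$. By (11), $\lambda R_\lambda$ is positive and contractive in the supremum norm. By the Hille–Yosida theorem, the closure $A$ of $(-Q,\mathcal D)$ in $C_0$ generates a Feller semigroup, and by (11) this is the transition semigroup of the solution. Finally, $C_0^2$ lies in the graph closure of $C_c^\infty$. ∎

**Remark 4.4.** By construction, $\mathcal D$ is a core for $A$. Replacing $q_x$ by $c(q_x)q_x$ gives another stable-like symbol, with the same laws $\Pi_x$, the same space $\mathcal D$ and an equivalent graph norm. In the proofs of Theorems 3.2 and 3.3 we may therefore assume that every $q_x$ is normalized.

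## 5. Pointwise limits

Let $q$ be normalized and satisfy $(\mathrm H_\kappa)$ with $\kappa\le1.1$. We study $u\in\mathcal D$ near one point, which we take to be the origin. All constants are independent of $u$ and of the chosen point. Set
$$F=Qu,\qquad N=\|u\|_\infty+\|F\|_\infty,\qquad g=q_0(D)u,\qquad G_n(\theta)=\int_0^ng(e^{-t}\theta)\,dt .$$
Write $B_n=B(0,e^{-n})$ and $[\,\cdot\,]_n=[\,\cdot\,]_{0,e^{-n}}$. Norms of $G_n$ are taken on $\mathbb S$. By polar coordinates, any $f\in L^p_{\rm loc}$ satisfies
$$\Big\|\int_n^{n+1}f(e^{-t}\,\cdot)\,dt\Big\|_{L^p(\mathbb S)}\le C[f]_n. \tag{12}$$

**Proposition 5.1.** *Define $\rho_n$ on $B_n$ by*
$$g(x)=F(x)+\alpha\langle\Pi_x-\Pi_0,G_n\rangle+\rho_n(x). \tag{13}$$
*Then, for $n\ge1$ and $m\in\mathcal M$,*
$$\|G_n\|_p\le CNn^{1.2},\qquad[\rho_n]_n\le CNn^{-0.6}, \tag{14}$$
$$\big|m(D)g_{e^{-n}}(0)-\langle K_m,G_n\rangle\big|\le C\|m\|Nn^{0.3}, \tag{15}$$
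$$[g-F]_n\le Cn^{\kappa-1}\sum_{k=1}^nk^{-\kappa}\big(\operatorname{osc}_{B_k}F+Nk^{-1/2}\big). \tag{16}$$

*Proof.* Put
$$W_n=[g]^*_{0,e^{-n}},\qquad\Gamma_n=N+\max_{1\le k\le n}k^{-1.2}\|G_k\|_p .$$
By (9) and (12), both are at most $CN$ for $n$ in any bounded range. We first estimate all errors in terms of $\Gamma_n$, and then show that $\Gamma_n\le CN$.

*Step 1: the error $\rho_n$.* Lemma 4.1(iv) with $r=1$ and (9) give $|\int_{|y|>1}K_mg|\le C\|m\|N$. Using Lemma 4.1(iv) again, now with $r=e^{-n}$, we get for almost all $x\in B_n$
$$|m(D)g(x)-\langle K_m,G_n\rangle|\le\|m\|E_n(x),\qquad[E_n]_n\le C(W_n+N). \tag{17}$$

Let $\ell_x=\log q_x-\log q_0$ and $m_x=e^{\ell_x}-1$, so that $g(x)=F(x)-m_x(D)g(x)$. For $x\in B_n$, Lemmas 4.2(iii) and 4.1(i) yield
$$\|\ell_x\|+\|m_x\|\le Cn^{-0.9},\qquad\|m_x-\ell_x\|\le Cn^{-1.8}. \tag{18}$$
Therefore $[g]_n\le N+Cn^{-0.9}(\|G_n\|_p+W_n+N)$. Since $W_n=[g]_n+e^{-\varepsilon}W_{n-1}$, we obtain $W_n\le e^{-\varepsilon/2}W_{n-1}+Cn^{0.3}\Gamma_n$ for large $n$, and hence
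$$W_n\le Cn^{0.3}\Gamma_n. \tag{19}$$
By Lemma 4.2(ii), $K_{\ell_x}=-\alpha(\Pi_x-\Pi_0)$. So (17)–(19) give
$$[\rho_n]_n\le Cn^{-0.9}(W_n+N)+Cn^{-1.8}\|G_n\|_p\le Cn^{-0.6}\Gamma_n. \tag{20}$$

*Step 2: the main term.* Define bounded functions on $\mathbb S$ by $U_1=0$ and
$$U_{n+1}(\theta)=U_n(\theta)+\int_n^{n+1}\Big(F(e^{-t}\theta)+\alpha\langle\Pi_{e^{-t}\theta}-\Pi_0,G_n\rangle\Big)dt. \tag{21}$$
By (12), (13) and (20), $\|G_n-U_n\|_p\le Cn^{0.4}\Gamma_n$. By (18), $\|\Pi_x-\Pi_0\|_{p'}\le Cn^{-0.9}$ on $B_n$. Thus
$$|\langle\Pi_x-\Pi_0,G_n-U_n\rangle|\le Cn^{-1/2}\Gamma_n,\qquad x\in B_n. \tag{22}$$

For large $n$ and $x,y\in B_n$, condition $(\mathrm H_\kappa)$ gives $\delta(q_x,q_y)\le\kappa/(n-1)$. Compare (21) at two points of $\mathbb S$, and use (22) and (1). For $o_n=\operatorname{osc}U_n$ this gives
$$o_{n+1}\le\Big(1+\frac\kappa{n-1}\Big)o_n+\operatorname{osc}_{B_n}F+Cn^{-1/2}\Gamma_n .$$
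For bounded $n$ we have $\|U_n\|_\infty\le CN$. Iteration therefore yields
$$o_n\le Cn^\kappa\sum_{k=1}^nk^{-\kappa}\big(\operatorname{osc}_{B_k}F+k^{-1/2}\Gamma_n\big). \tag{23}$$

*Step 3: closing the estimate.* As $\kappa\le1.1$, (23) implies $o_n\le Cn^{1.1}\Gamma_n$. By (21), (22) and (1), it follows that $\|U_{n+1}-U_n\|_\infty\le Cn^{0.1}\Gamma_n$. Consequently $\|G_n\|_p\le Cn^{1.1}\Gamma_n$. So there is $n_1$, independent of $u$, with $n^{-1.2}\|G_n\|_p\le\Gamma_n/2$ for $n\ge n_1$. Hence $\Gamma_n\le\Gamma_{n_1}+\Gamma_n/2$, i.e. $\Gamma_n\le CN$.

Now (14) follows from the definition of $\Gamma_n$ and (20), and (15) follows from (17) and (19). Finally, (13), (20), (22) and (1) give $[g-F]_n\le Co_n/n+CNn^{-1/2}$. Together with (23) this proves (16). ∎

For $\kappa>1$ we can arrange that $G_n$ grows faster than $n$ for some $u$. The coefficient of this growth is a continuous functional on $\mathcal D(A)$ which vanishes on smooth functions.

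*Proof of Theorem 3.3.* We may assume $\kappa\le1.1$.

*Step 1: the symbol.* In both cases $\log\psi_\tau-\log\psi_0$ is, for small $\tau$, a convergent power series in $\mathcal M$. Its linear coefficient $m$ equals $\psi_1/\psi_0-1$ in case (a) and $\frac\alpha2|J\xi|^2/|\xi|^2$ in case (b). By Lemma 4.2(ii), $\tau\mapsto\alpha(\Pi_{\psi_\tau}-\Pi_{\psi_0})$ is smooth in $L^{p'}(\mathbb S)$ near $0$, with derivative $\Omega:=-K_m|_{\mathbb S}$ at $0$.

Clearly $\int\Omega=0$. Also $\Omega\ne0$. Otherwise the distribution $f\mapsto m(D)f(0)$ would be supported at the origin, so the bounded function $m$ would be a polynomial and hence constant. It follows that
$$\delta(\psi_\tau,\psi_{\tau'})=\Big(\int\Omega^++o(1)\Big)|\tau-\tau'|\qquad\text{as }\tau,\tau'\to0. \tag{24}$$

Approximating a multiple of $1_{\{\Omega>0\}}$, choose $0\le b\in C^\infty(\mathbb S)$ with
$$1<\gamma:=\langle\Omega,b\rangle\le\max b\cdot\int\Omega^+<\kappa .$$
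Let $0\le\zeta\le1$ be a smooth cut-off with small support, equal to $1$ near $0$. Let $\tau$ be the $\mathbb Z^d$-periodic extension of
$$\tau(x)=\frac{\zeta(x)\,b(x/|x|)}{\log(1/|x|)},\qquad\tau(0)=0.$$

We check $(\mathrm H_\kappa)$. Let $r=|x-y|$ be small. If $\operatorname{dist}(x,\mathbb Z^d)\ge r\log^2(1/r)$, then $|\tau(x)-\tau(y)|\le C/\log^2(1/r)$, because $|\nabla\tau|\le C/\operatorname{dist}(\cdot,\mathbb Z^d)$. Otherwise $\tau(x)$ and $\tau(y)$ both lie between $0$ and $(\max b+o(1))/\log(1/r)$. In either case (24) gives $(\mathrm H_\kappa)$. We now normalize $q$ as in Remark 4.4.

*Step 2: the functional.* For $u\in\mathcal D$ put
$$y_n=\langle\Omega,G_n\rangle,\qquad F_n=\int_n^{n+1}\langle\Omega,F(e^{-t}\,\cdot)\rangle\,dt .$$
For $x\in B_n$ we have $\|\alpha(\Pi_x-\Pi_0)-\tau(x)\Omega\|_{p'}\le Cn^{-2}$. Integrating (13) against $\Omega$ and using (12) and (14), we get for large $n$
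$$y_{n+1}=\Big(1+\gamma\log\frac{n+1}n\Big)y_n+F_n+O(Nn^{-0.6})=\Big(\frac{n+1}n\Big)^\gamma y_n+F_n+O(Nn^{-0.6}).$$
Since $\gamma>1$ and $|F_n|\le CN$, the limit $\Phi(u)=\lim_nn^{-\gamma}y_n$ exists, and for large $n$
$$\Phi(u)=n^{-\gamma}y_n+\sum_{k\ge n}(k+1)^{-\gamma}F_k+O(Nn^{0.4-\gamma}). \tag{25}$$
Fixing $n$ shows $|\Phi(u)|\le CN$. Hence $\Phi$ extends to a continuous linear functional on $\mathcal D(A)$.

By (15) and (25),
$$\big|\Phi(u)+n^{-\gamma}(mq_0)(D)u_{e^{-n}}(0)\big|\le CNn^{1-\gamma}.$$
For fixed $n$ both sides are continuous in the graph norm, so the inequality holds on $\mathcal D(A)$. If $u\in\mathfrak C^\alpha$, then $(mq_0)(D)u_{e^{-n}}(0)=O(n)$ by Lemma 4.1(v). Therefore $\Phi$ vanishes on $\mathcal D(A)\cap\mathfrak C^\alpha$. By periodicity, so do the continuous functionals $\Phi_j(u)=\Phi(u(\cdot+j))$, $j\in\mathbb Z^d$.

*Step 3: linear independence.* For a large integer $T$ choose a continuous function $\zeta_T$ with $1_{[T+1,2T]}\le\zeta_T\le1_{[T,2T+1]}$. Fix a large $\lambda$ and put
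$$f(e^{-t}\theta)=b(\theta)\zeta_T(t),\qquad u=R_\lambda f\in\mathcal D .$$
Then $N\le C$ and $\|u\|_\infty+\|g\|_p\le C\|f\|_p\le Ce^{-\varepsilon T}$. It follows that $[g]_k\le Ce^{\varepsilon(k-T)}$, and so $|y_T|\le C$ by (12). Since $F=f-\lambda u$, we have $F_k=\gamma\int_k^{k+1}\zeta_T\,dt+O(e^{-\varepsilon T})$. Now (25) with $n=T$ gives
$$\Phi_0(u)\ge cT^{1-\gamma}-CT^{0.4-\gamma}.$$

The same computation applies to $u(\cdot+j)$, $j\ne0$, except that $f$ vanishes on $B(j,e^{-T})$. It gives $|\Phi_j(u)|\le CT^{0.4-\gamma}$. For any finite set of lattice points, the matrix $\big(\Phi_i(u(\cdot-j))\big)_{i,j}$ is therefore strictly diagonally dominant for large $T$. Hence the functionals $\Phi_j$ are linearly independent. ∎

## 6. Uniform limits

At the critical constant, (16) only shows that the mollifications of suitable $u$ are bounded in the graph norm. The following lemma makes this sufficient. It holds for every stable-like symbol.

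**Lemma 6.1.** *Let $\lambda>0$, and let $\mu$ be a finite signed measure with $\int(\lambda+Q)u\,d\mu=0$ for all $u\in C_c^\infty$. Then $\mu$ is absolutely continuous.*

*Proof.* The identity extends to $u\in C_0^2$. Fix $B=B(x_0,r)$, write $2B=B(x_0,2r)$, and put $m_x=q_x/q_{x_0}-1$. For $g\in C_c^\infty(B)$ let $u=(\lambda+q_{x_0}(D))^{-1}g$. This is the convolution of $g$ with a finite measure, so $u\in C_0^2$ and $\|u\|_p+\|q_{x_0}(D)u\|_p\le C\|g\|_p$. By Lemmas 4.1(ii) and 4.2(i), $\|u\|_H\le C\|g\|_p$. Moreover,
$$(\lambda+Q)u(x)=g(x)+m_x(D)g(x)-\lambda\,m_x(D)u(x).$$

By the embedding $H\subseteq C_0$, the last term is bounded by $C\|g\|_p$. For $x\notin2B$, Lemma 4.1(iii) bounds the middle term by $C_r\|g\|_p$. Hence, on $B$, the measure $\mu$ differs by an $L^{p'}$-function from the distribution
$$g\mapsto-\int_{2B}m_x(D)g(x)\,\mu(dx).$$
By Lemma A.1, the singular part of $\mu$ satisfies $|\mu^{\rm s}|(B)\le C\omega(r)|\mu|(2B)$. Cover $\mathbb R^d$ by balls of radius $r$ whose doubles have bounded overlap. Summing gives $\|\mu^{\rm s}\|\le C\omega(r)\|\mu\|$, and this tends to $0$ as $r\to0$. ∎

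*Proof of Theorem 3.2.* Assume that $q$ is normalized. Let $u\in\mathcal D$, and let $\omega_F$ be the modulus of continuity of $F=Qu$. In the notation of Section 5 we have $Qu_r(0)=g_r(0)$. Applying (16) at every point, we obtain for $e^{-n-1}<r\le e^{-n}$, $n\geq1$,
$$\|Qu_r-F_r\|_\infty\le Cn^{\kappa-1}\sum_{k=1}^nk^{-\kappa}\big(\omega_F(2e^{-k})+Nk^{-1/2}\big). \tag{26}$$

Let $\kappa<1$. The right-hand side of (26) is at most $CN$ and tends to zero. So the operators $u\mapsto Qu_r$ are uniformly bounded from $\mathcal D(A)$ to $C_0$, and they converge to $-A$ on the core $\mathcal D$. They therefore converge on all of $\mathcal D(A)$. Conversely, if $u\in C_0$ and $Qu_r$ converges uniformly, then $u\in\mathcal D(A)$, because $u_r\in C_0^2$ and $A$ is closed. This proves part 2.

Let $\kappa=1$ and fix a large $\lambda$. We have to show that $(\lambda+Q)C_c^\infty$ is dense in $C_0$. Let $\mu$ be a finite signed measure annihilating this space. Take $f\in C_c^\infty$ and $u=R_\lambda f$. Then $F=f-\lambda u$ is Hölder continuous, so the sum in (26) is bounded in $n$. Thus $(\lambda+Q)u_r$ is uniformly bounded as $r\to0$. It converges to $f$ in $L^p$, since $u_r\to u$ in $H$. By Lemma 6.1, $\mu$ has an integrable density, and therefore
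$$\int f\,d\mu=\lim_{r\to0}\int(\lambda+Q)u_r\,d\mu=0 .$$
Hence $\mu=0$, and part 1 follows from the Hahn–Banach theorem. ∎

*Proof of Example 3.4.* Let $\Theta$ be uniform on $\mathbb S$. Then $\Pi_x=\Pi^{a(x)}$, where $\Pi^a$ is the law of the direction of $a^{1/2}\Theta$. Its density with respect to the uniform law is $(\det a)^{-1/2}(\theta\cdot a^{-1}\theta)^{-d/2}$. For a symmetric matrix $S$ this gives
$$s(S):=\lim_{t\downarrow0}t^{-1}d_{\rm TV}(\Pi^I,\Pi^{e^{tS}})=\tfrac12\,\mathbb E\big(d\,\Theta\cdot S\Theta-\operatorname{tr}S\big)^+ .$$

The function $s$ is convex, positively homogeneous, and unchanged by adding multiples of $I$. Its maximum over $\{0\le S\le I\}$ is therefore attained at a projection $J$. If $J$ has rank $k\in\{1,\dots,d-1\}$, then $|J\Theta|^2$ has the beta distribution with parameters $k/2$ and $(d-k)/2$, and direct integration gives
$$s(J)=\frac{(k/d)^{k/2}(1-k/d)^{(d-k)/2}}{\mathrm B(k/2,(d-k)/2)} .$$
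Thus $s(S)\le(\lambda_{\max}(S)-\lambda_{\min}(S))/c_d$.

Both $h(a,a')$ and $d_{\rm TV}(\Pi^a,\Pi^{a'})$ are invariant under simultaneous congruence of $a$ and $a'$. We may therefore take $a=I$ and $a'=e^S$. By the same invariance and the triangle inequality,
$$d_{\rm TV}(\Pi^I,\Pi^{e^S})\le n\,d_{\rm TV}(\Pi^I,\Pi^{e^{S/n}})\xrightarrow{n\to\infty} s(S).$$
Hence $\delta(q_x,q_y)\le(\alpha/c_d)\,h(a(x),a(y))$, and Theorem 3.2 applies.

For sharpness use Theorem 3.3(b) with a maximizing $J$, so that $a(x)=I+\tau(x)J$. Then $h(a(x),a(y))\le|\tau(x)-\tau(y)|$, and (24) holds with $\int\Omega^+=\alpha/c_d$. It remains to take $\kappa$ close to $1$ and $\sup\tau$ small. ∎

*Proof of Corollary 3.6.* For large $\lambda$, the Laplace transform of a solution of (2) annihilates $(\lambda+Q)C_c^\infty$. Under $(\mathrm H_1)$ it is therefore zero. As $t\mapsto\int u\,d\mu_t$ is continuous for $u\in C_c^\infty$, we get $\mu_t=0$.

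If $C_c^\infty$ is not a core, there is a measure $\mu\ne0$ as in Lemma 6.1. Let $(P_t)$ be the Feller semigroup. Both $e^{\lambda t}\mu$ and $\mu P_t$ solve the forward equation with initial datum $\mu$. Hence
$$\mu_t=\int_0^t(e^{\lambda s}\mu-\mu P_s)\,ds$$
solves (2). It is non-zero for large $t$, since $\|\mu P_s\|\le\|\mu\|$. It is absolutely continuous, by Lemma 6.1 and because the resolvent measures in (11) have densities. ∎

## A. Appendix

The following lemma was used in the proof of Lemma 6.1. The idea of controlling singular parts by a weak-type inequality is taken from [6].

**Lemma A.1.** *Let $\nu$ be a finite signed measure and let $x\mapsto m_x\in\mathcal M$ be bounded and continuous. Suppose that the distribution $\sigma(g)=\int m_x(D)g(x)\,\nu(dx)$ is a signed Radon measure on an open set $O$. Then its singular part satisfies*
$$|\sigma^{\rm s}|(O)\le C\,\Xi,\qquad\Xi:=\int\|m_x\|\,|\nu|(dx).$$

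*Proof.* For an $\mathcal M$-valued function $w=(w_y)_{y\in\mathbb R^d}$ define $Tw$ by
$$\int g\,Tw\,dx=\int w_y(D)g(y)\,dy.$$
By Lemma 4.1(ii), $T$ is bounded from $L^{p'}(\mathbb R^d;\mathcal M)$ to $L^{p'}$. Off the support of $w$ we have $Tw(x)=\int K_{w_y}(x-y)\,dy$.

If $w$ has integral zero and is supported in $B(y_0,r)$, we may subtract $K_{w_y}(x-y_0)$ from the integrand. Lemma 4.1(iii) then gives $\int_{|x-y_0|>2r}|Tw|\le C\int\|w_y\|\,dy$. By the Calderón–Zygmund decomposition, $T$ is of weak type $(1,1)$.

For a ball $B$ put $|f|_B=\big(|B|^{-1}\int_B|f|^{1/2}\big)^2$. This is at most the mean of $|f|$ over $B$, and $|f+f'|_B\le2|f|_B+2|f'|_B$. Kolmogorov's inequality gives
$$|Tw|_B\le C|B|^{-1}\int\|w_y\|\,dy. \tag{27}$$

Fix $t>0$ and let $w_y=\int\phi_t(x-y)m_x\,\nu(dx)$. Then $Tw=\sigma_t$ and $\int\|w_y\|\,dy\le\Xi$. For $B=B(x_0,r)$ write $\sigma_t=f+f'$, where $f=T(w1_{2B})$. By (27) and the bound $\|m(D)\phi_r\|_\infty\le C\|m\|r^{-d}$,
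$$|f|_B+|f_r(x_0)|\le Cr^{-d}\int_{2B}\|w_y\|\,dy .$$
For the other part we have
$$|f'-f'_r(x_0)|_B\le Cr^{-2d}\iint_{|h|,|h'|<r}\int_{|y-x_0|>2r}\big|K_{w_y}(x_0+h-y)-K_{w_y}(x_0+h'-y)\big|\,dy\,dh\,dh' .$$
Integrate both estimates in $x_0$, using Lemma 4.1(iii) for the second. This yields
$$\int_{\mathbb R^d}\big|\sigma_t-(\sigma_t)_r(x_0)\big|_{B(x_0,r)}\,dx_0\le C\,\Xi .$$

Write $\sigma=\varrho\,dx+\sigma^{\rm s}$ on $O$. Let $O'\Subset O$ be open and $r$ small. As $t\to0$ we have $\sigma_t\to\varrho$ almost everywhere on $O$, so Fatou's lemma gives
$$\int_{O'}|\varrho-\sigma_r(x_0)|_{B(x_0,r)}\,dx_0\le C\,\Xi.$$
Finally,
$$|(\sigma^{\rm s})_r(x_0)|\le2\,|\varrho-\sigma_r(x_0)|_{B(x_0,r)}+2\,|\varrho-\varrho_r(x_0)|_{B(x_0,r)} .$$
The integral of the last term over $O'$ tends to zero as $r\to0$, by continuity of translations in $L^1_{\rm loc}$. Therefore
$$|\sigma^{\rm s}|(O')\le\liminf_{r\to0}\|(\sigma^{\rm s})_r\|_{L^1(O')}\le C\,\Xi,$$
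and the claim follows on letting $O'\uparrow O$. ∎
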